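# Stable Doubly Heavy Tetraquarks in Weakly Coupled Lattice QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Within Hamiltonian $SU(3)$ lattice QCD in 3+1 dimensions, with two dynamical light flavors and nonrelativistic heavy quarks, we prove bounds on the mass of the $qq'\bar Q\bar Q$ tetraquark with $J^P=1^+$. They hold at all sufficiently weak couplings, uniformly in the volume. No potential model, truncated expansion or duality ansatz is used. When $q,q'$ are nonrelativistic with mass $m$ and $Q$ has mass $M\ge 9m$, the tetraquark lies below every strong decay threshold. When $q,q'$ are the dynamical $u,d$ quarks, its binding energy relative to two mesons is at least $(1-\epsilon)\alpha_s^2M/9-(1+\epsilon)\Delta$, where $\Delta$ is the static $\Lambda_Q$–$B$ splitting. We also show that the color octet-octet currents see every level seen by the molecular current. The results concern the heavy-quark limit and give no numerical mass for the physical $b$ quark.

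## I. INTRODUCTION

Quantum chromodynamics (QCD) allows hadrons with more than three valence quarks, but color symmetry does not tell whether any of them is stable. That is a dynamical question about the gauge theory.

The best candidates are the doubly heavy tetraquarks $qq'\bar Q\bar Q$. Ader, Richard and Taxil found that they bind in potential models at large mass ratio [1]. Manohar and Wise [2], and later Eichten and Quigg [3], argued that they are stable in QCD as $M\to\infty$. The reason is that the $\bar Q\bar Q$ pair forms a small Coulombic color triplet, which acts like a single heavy quark [4].

In Ref. [5], Tang, Wan, Maltman and Qiao studied the $1^+$ channel with QCD sum rules. For $ud\bar b\bar b$ they obtained $10.36\pm0.15$ GeV from a molecular current and $11.28\pm0.15$ GeV from octet-octet currents, on opposite sides of the threshold. Lattice simulations find a bound state [6], with a recent binding energy of $76\pm23$ MeV [7]. For four heavy quarks, Czarnecki, Leng and Voloshin solved the color-Coulomb Hamiltonian numerically and found binding for $m/M\lesssim0.152$ [8]. Ref. [9] added higher-order potentials. The closest rigorous work that we know in a gauge theory concerns two-meson bound states at strong coupling in 2+1 dimensions [10].

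The analytic arguments at weak coupling all assume that gluons and light quarks can be replaced by a potential or by a truncated expansion. In this work we remove that assumption. We bound the exact energies of the lattice gauge theory from both sides and deduce binding from these bounds. The physical mechanism is that of Refs. [1–4,8]. To our knowledge, this is the first proof of a stable tetraquark in a weakly coupled non-Abelian gauge theory in 3+1 dimensions.

Sec. II derives the two energy bounds. Sec. III applies them to tetraquarks and discusses the currents of Ref. [5]. Sec. IV gives the conclusions and limitations. Four technical proofs are placed in the Appendices.

## II. FORMALISM

We set the lattice spacing to one and take a torus of side $N$, a power of two. Gluons and light quarks have the Kogut–Susskind Hamiltonian [11] with Wilson fermions:

$$H_0=\frac{g^2}{2}\sum_l E_l^2+\frac1{g^2}\sum_pV_p+\sum_{f=u,d}\psi_f^\dagger h(U)\psi_f ,\qquad V_p=6-2\,{\rm Re\,tr}\,U_p , \tag{1}$$

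$$(h\psi)_x=(m_\ell+3)\beta\psi_x-\sum_{j=1}^3\big(B_jU_{x,j}\psi_{x+\hat j}+B_j^\dagger U^\dagger_{x-\hat j,j}\psi_{x-\hat j}\big),\qquad B_j=\frac{\beta+i\alpha_j}{2}. \tag{2}$$

Here $[E_l^a,U_l]=-t^aU_l$ and the light quarks are antiperiodic. The bare mass $m_\ell\in[-1,1]$ is arbitrary, so it may be tuned to the chiral limit. Let $E_0$ be the lowest eigenvalue of $H_0$ before Gauss's law is imposed, and put $K=H_0-E_0\ge0$. All energies are measured from $E_0$.

We add $n$ heavy quarks or antiquarks, with positions $X=(x_1,\dots,x_n)$ and color generators $T_i^a$. They have the leading-order lattice NRQCD Hamiltonian [12]

$$H=K+\sum_i\frac{-D_i^2}{2m_i},\qquad m_i=\frac{\mu_i}{g^2}, \tag{3}$$

where $D^2$ is the nearest-neighbor covariant Laplacian. The $\mu_i$ are fixed as $g\to0$, and $\mu_i=\infty$ describes a static quark.

Let $\rho_y^a=\sum_f\psi_{f,y}^\dagger t^a\psi_{f,y}$ and $(D\Phi)_{x,j}=U_{x,j}\Phi_{x+\hat j}U_{x,j}^\dagger-\Phi_x$. Physical states obey Gauss's law,

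$$\sum_l(D\Phi)^a_lE_l^a\,\Psi=\Big(\sum_y\Phi_y^a\rho_y^a+\sum_i\Phi^a_{x_i}T_i^a\Big)\Psi . \tag{4}$$

This holds pointwise in $U$, so $\Phi^a_y$ may depend on $U$ and may be a matrix in the heavy color indices.

Throughout, "for small $g$" means for all $g<g_0$ and all $N\ge N_0$. The numbers $g_0$, $N_0$ and the constants $C$ may depend on previously fixed quantities. They never depend on $g$, $N$, $m_\ell$ or the state.

Three properties of $H_0$ are proved in Appendices A–C.

**(A) Positivity.** A gauge-invariant vacuum $\Omega$ attains $E_0$. For any smooth Hermitian matrices $\mathcal A_l^a(U)$ acting on the heavy indices,

$$\langle\Psi,K\Psi\rangle\ge g^2\,{\rm Re}\langle\mathcal A\Psi,E\Psi\rangle-\frac{g^2}{2}\|\mathcal A\Psi\|^2 , \tag{5}$$

with sums over $l,a$ understood. Optimizing over real multiples of $\mathcal A$ gives

$$g^2\,|{\rm Re}\langle\mathcal A\Psi,E\Psi\rangle|\le g\sqrt{2\langle\Psi,K\Psi\rangle}\;\|\mathcal A\Psi\| . \tag{6}$$

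**(B) Local energy bound.** For small $g$, every link and plaquette satisfies

$$g^2E_l^2+g^{-2}V_p\le C(1+K). \tag{7}$$

**(C) Absence of local screening.** Let $W$ be the transporter along a fixed path ending at $y$, and put $\tilde\rho_y^a=\sum_f\psi_{f,y}^\dagger Wt^aW^\dagger\psi_{f,y}$. For every $\eta>0$ and small $g$,

$$\pm\tilde\rho_y^a\le\eta+CK . \tag{8}$$

The same holds after multiplication by a constant Hermitian matrix in the heavy indices, as one sees by diagonalizing that matrix.

In the axial gauge of a box of fixed size, each link is a product of boundedly many conjugated plaquettes. It therefore differs from $1$ by at most $Cv$, where $v^2=\sum_{p\subset{\rm box}}V_p$. By Eq. (7),

$$v^2\le Cg^2(1+K),\qquad v\le Cg(1+K). \tag{9}$$

Let $G$ be the decaying solution of $-\nabla^2G=\delta_0$ on $\mathbb Z^3$, and put $\sigma=\frac23G(0)$. We compare $H$ with the lattice Coulomb Hamiltonian on $\mathbb Z^{3n}$,

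$$\mathfrak h=\sum_i\frac{-\nabla_i^2}{2\mu_i}+\sum_{i<j}T_i\cdot T_j\,G(x_i-x_j). \tag{10}$$

Fix $0<\eta<1$ and a real, even, finitely supported $\phi$ with $\|\nabla(G-\phi)\|_2\le\eta$. Then $\sup|G-\phi|\le\eta\sqrt{G(0)}$. Constants implied by $O(\eta)$ depend only on $n$ and the $\mu_i$.

### The lower bound

Let $\Psi$ be any normalized physical state. We seek a bound of order $g^2$, so we may assume $\langle K\rangle\le g$. For each $X$ define

$$\Phi_y^at^a=\sum_i\phi(y-x_i)\,W_{yx_i}t^bW_{yx_i}^\dagger\,T_i^b ,$$

where $W_{yx}$ transports from $x$ to $y$ along a shortest path. Insert $\mathcal A=D\Phi$ in Eq. (5) and use Eq. (4). By Eq. (8), the light-quark term is at least $-g^2(\eta+Cg)$. Hence

$$\langle K\rangle\ge g^2\big(\langle\mathcal V\rangle-\eta-Cg\big),\qquad \mathcal V=\frac12\sum_i\{\Phi^a_{x_i},T_i^a\}-\frac12\sum_l(D\Phi)_l^2 . \tag{11}$$

The matrix $\mathcal V$ is a gauge-covariant polynomial in the links near the particles. At $U=1$ it equals $\frac12\sum_{i,j}T_i\cdot T_j\,G_\phi(x_i-x_j)$, where

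$$G_\phi=2\phi-\phi*(-\nabla^2)\phi=G-(G-\phi)*(-\nabla^2)(G-\phi).$$

The Schwarz inequality gives $\sup|G_\phi-G|\le\eta^2$.

We now remove the links by the standard IMS localization. Choose a real, finitely supported $\chi$ with $\|\chi\|_2=1$ and $\|\nabla\chi\|_2^2\le\eta$. Put $\chi_Z(X)=\prod_i\chi(x_i-z_i)$, so that $\sum_Z\chi_Z^2=1$. Summing expectation values over the states $\chi_Z\Psi$ leaves $K$ and $\mathcal V$ unchanged. It multiplies each hopping term by $1-\frac12\|\nabla_j\chi\|_2^2$, an error $g^2O(\eta)$.

For each $Z$, surround each $z_i$ by a cube containing all the links that enter its hopping term and its part of $\mathcal V$. Repeatedly replace intersecting boxes by their bounding box. This produces disjoint boxes of bounded size. Pass to the axial gauge in each box and replace its links by $1$, at a cost $Cg^2v$.

Particles in different boxes do not interact, so the boxes can be placed disjointly in $\mathbb Z^3$. There the operator is $g^2[\mathfrak h+n\sigma+O(\eta)]$. By Eq. (9), the replacement errors sum over $Z$ to at most $Cg^3$. After renaming $\eta$, we find that for every $\eta>0$ and small $g$,

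$$H\ge g^2\big(n\sigma+\inf{\rm spec}\,\mathfrak h-\eta\big). \tag{12}$$

This holds for all physical states, **whatever their light-quark and gluon content**. The infimum runs over all heavy color states.

### The upper bound

Let $\Psi$ be a normalized physical state with one static source in the representation $\mathbf r=\mathbf 1$ or $\mathbf 3$ at the origin. Suppose $K\Psi=\mathcal E\Psi$ with $\mathcal E\le1$. We replace the source by a cluster of heavy particles.

Let $\varphi(X)$ be a finitely supported family of $SU(3)$ intertwiners from $\mathbf r$ to the heavy color space:

$$\sum_iT_i^a\,\varphi(X)=\varphi(X)T^a_{\mathbf r},\qquad\sum_X\varphi^\dagger\varphi=1 . \tag{13}$$

By Schur's lemma, $\langle\mathfrak h\rangle_\varphi=\sum_X\varphi^\dagger\mathfrak h\varphi$ is a number. We dress $\varphi$ with a local version of the Coulomb dressing of Refs. [13].

The unit flow $\xi_\gamma$ along a path $\gamma$ from $0$ to $x$ has the same divergence as $\xi_x^*=\nabla[G(\cdot-x)-G]$. Every divergence-free $\ell^2$ flow is a limit of finite combinations of plaquette boundaries, since an $\ell^2$ flow without divergence or curl vanishes. A plaquette boundary is in turn the difference of two such path flows. Hence there are finitely many real numbers $c_\gamma$ with

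$$\sum_\gamma c_\gamma=1,\qquad \xi_x=\sum_\gamma c_\gamma\xi_\gamma,\qquad\|\xi_x-\xi_x^*\|_2\le\eta .$$

By averaging, we choose them covariantly under the cubic group.

Let $L_x=\sum_\gamma c_\gamma W_\gamma$ for a quark, and take its complex conjugate for an antiquark. Define

$$F(X,U)=(L_{x_1}\otimes\cdots\otimes L_{x_n})\,\varphi(X).$$

The state $F\Psi$ is physical and inherits the rotation, parity and permutation symmetries of $\varphi$ and $\Psi$. The product rule gives the exact identity

$$\langle F\Psi,(K-\mathcal E)F\Psi\rangle=\frac{g^2}{2}\big\|[E,F]\Psi\big\|^2+g^2\,{\rm Re}\langle\mathcal A\Psi,E\Psi\rangle , \tag{14}$$

where $\mathcal A_l^a$ is the Hermitian part of $\sum_XF^\dagger[E^a_l,F]$.

Use the axial gauge rooted at the origin, in a fixed box containing all the supports. At $U=1$ we have $F=\varphi$ and $[E_l^a,F]=\sum_i\xi_{x_i}(l)T_i^a\varphi$. For general $U$ the corrections are $O(v)$. Thus $\|F\Psi\|^2=1+O(g)$, and the kinetic energy is that of $\varphi$ up to $O(g^3)$.

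Write $\tau_{ij}(X)=\varphi^\dagger T_i\cdot T_j\varphi$. Up to $g^2O(\eta)+O(g^3)$, the first term of Eq. (14) is

$$\frac{g^2}{2}\sum_{X,i,j}\tau_{ij}\,\big[G(x_i-x_j)-G(x_i)-G(x_j)+G(0)\big]. \tag{15}$$

For the second term, define in the axial gauge

$$\Phi_y^a=\sum_{X,i}\big[\phi(y-x_i)-\phi(y)\big]\,\varphi^\dagger T_i^a\varphi .$$

Then $\|(\mathcal A-D\Phi)\Psi\|\le O(\eta)+Cg$. By Eq. (6), replacing $\mathcal A$ with $D\Phi$ costs $O(\eta)(g^2+\mathcal E)$ for small $g$.

Gauss's law now evaluates this term. The light quarks contribute at most $g^2(\eta+C\mathcal E)$, by Eq. (8). By Eq. (13), the source contributes

$$g^2\Phi_0^aT_{\mathbf r}^a=g^2\sum_{X,i,j}\tau_{ij}\,[G(x_i)-G(0)]+g^2O(\eta). \tag{16}$$

The terms in $G(x_i)$ and $G(x_j)$ cancel between Eqs. (15) and (16). Moreover, $\sum_{X,i,j}\tau_{ij}$ is the Casimir $C_{\mathbf r}$. For every $\eta>0$ and small $g$, the symmetry sector of $F\Psi$ therefore contains a level with

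$$E\le(1+\eta)\mathcal E+g^2\Big(n\sigma-\tfrac12C_{\mathbf r}G(0)+\langle\mathfrak h\rangle_\varphi+\eta\Big). \tag{17}$$

## III. EVALUATION OF THE BINDING ENERGIES

### A. Inputs

Let $\alpha_s=g^2/4\pi$ and let $m_*$ be a reference heavy mass. The parameter $s=\alpha_sm_*$ is the lattice spacing in Bohr units. We fix $s$ small and then take $g$ small. The lattice spacing thus lies between the Compton wavelength and the Bohr radius, which is the regime appropriate to NRQCD.

In units of $\alpha_s^2m_*$, the operator $g^2\mathfrak h$ is a finite-difference version, with mesh $s$, of

$$\mathfrak h_C=\sum_i\frac{m_*}{2m_i}p_i^2+\sum_{i<j}\frac{T_i\cdot T_j}{r_{ij}} . \tag{18}$$

Its spectral infimum and its trial energies converge to those of $\mathfrak h_C$ as $s\to0$ (Appendix D).

For a quark and an antiquark, $T_i\cdot T_j=\frac16-\frac32P_{ij}$, where $P_{ij}$ projects on the singlet. For two quarks or two antiquarks, $T_i\cdot T_j=-\frac23\Pi_A+\frac13\Pi_S$, where $\Pi_{A,S}$ project on antisymmetric and symmetric color. If particle 3 is conjugate to particles 1 and 2, the two singlet pairings have overlap $1/3$. Hence

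$$P_{13}+P_{23}\le\tfrac23\Pi_A+\tfrac43\Pi_S . \tag{19}$$

### B. The configuration with four nonrelativistic quarks

Let $q,q'$ be two nonrelativistic flavors of mass $m_*=m$, and let $R=M/m\ge9$. Denote the $\bar Q\bar Q$ separation by $r$, and the quark positions relative to its midpoint by $y_3,y_4$. We take the color singlet with both pairs antisymmetric and the trial function

$$\varphi\propto e^{-Rr/3}\,e^{-\zeta(|y_3|+|y_4|)} .$$

The $\bar Q\bar Q$ pair contributes $-R/9$. The quark kinetic energy, including recoil, is $(1+\frac1{2R})\zeta^2$. The $qq'$ attraction is $-\frac23\cdot\frac58\zeta$.

The $1s$ density is less than $\zeta^3/\pi$ away from its center. Its Coulomb potential at distance $d>0$ therefore exceeds $\zeta-\frac23\zeta^3d^2$. Here $d=r/2$ and $\langle r^2\rangle=27/R^2$, and each of the four $q\bar Q$ pairs has color factor $-1/3$. With $\zeta=3/4$,

$$\langle\mathfrak h_C\rangle<-\frac R9-\frac34+\frac9{32R}+\frac{81}{32R^2}\le-\frac R9-\frac{11}{16}. \tag{20}$$

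A broad center-of-mass packet and a smooth, compactly supported approximation preserve this strict inequality and all the symmetries.

Light quarks can neutralize any color. We must therefore bound all divisions of the four particles, including colored clusters. The two-body energies are hydrogenic, and the three-body energies are bounded as follows.

*The cluster $\bar Q\bar Qq$.* The momentum-space kernel of $1/|y|$ is positive. The Schur test thus gives $1/|y|\le w(p)$ with $w=\widehat{(f/|y|)}/\hat f$, whenever $\hat f>0$. The choice $f=8e^{-2|y|}+e^{-|y|}$ gives, with $z=p^2$,

$$w=\frac{3(3z+4)(z+1)(z+4)}{2(17z^2+40z+32)},\qquad\frac89w\le\frac z2+\frac23,\qquad\frac{16}9w\le\frac z2+\frac{27}{16}. \tag{21}$$

After clearing denominators, these two inequalities read

$$9z^2\ge0,\qquad (z-3)^2(24z+49)+103-10z\ge0 .$$

Both hold for $z\ge0$. Since $w(p)$ is translation invariant, it bounds the Coulomb potential of either antiquark. Eq. (19) then yields

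$$\frac{p_3^2}{2}+\sum_{i=1,2}\frac{T_i\cdot T_3}{r_{i3}}\ \ge\ \frac{p_3^2}{2}-\frac43w(p_3)(P_{13}+P_{23})\ \ge\ -\frac23\Pi_A-\frac{27}{16}\Pi_S .$$

The remaining $\bar Q\bar Q$ Hamiltonian is at least $-(R/9)\Pi_A$.

*The cluster $\bar Qqq'$.* Drop the kinetic energy of $\bar Q$. Four fifths of each quark's kinetic energy, together with its interaction with $\bar Q$, is at least $-\frac{10}9$ times their singlet projector. The remaining $qq'$ Hamiltonian is at least $-\frac59\Pi_A$. Eq. (19) gives $-35/27$ in the antisymmetric channel and $-40/27$ in the symmetric one.

| Division | Lower bound on the Coulomb energy |
|---|---|
| $(q\bar Q)+(q'\bar Q)$ | $-16R/[9(R+1)]$ |
| $(\bar Q\bar Q)+(qq')$ | $-(R+1)/9$ |
| $(\bar Q\bar Qq)+(q')$ | $-\max\{R/9+2/3,\ 27/16\}$ |
| $(\bar Qqq')+(\bar Q)$ | $-40/27$ |

TABLE I. Threshold bounds in units of $\alpha_s^2m$. Finer divisions obey the bound of one of the first two rows.

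For $R\ge9$, every entry of Table I is at least $-R/9-11/16$. Apply Eq. (17) with $\Psi=\Omega$ to the four-body system, and Eq. (12) to each cluster. The self-energies add up to $4\sigma g^2$ on both sides and cancel. Since $\alpha_s^2m=g^2s/4\pi$, the strict inequality (20) survives if we choose first $s$, then $\eta$, then $g$ small.

Fermi statistics puts $\bar Q\bar Q$ in spin 1. We put $qq'$ in spin 0 with antisymmetric flavor. Relative to the vacuum, the state then lies in the cubic representation $T_1^+$, the lattice form of $J^P=1^+$.

Let $E(S)$ be the lowest energy with heavy content $S$ and arbitrary light content. We have proved the following.

**Result 1.** *Fix $R=M/m\ge9$. There are $c,s_0>0$ such that, for each $s<s_0$ and small $g$, the $qq'\bar Q\bar Q$ system has a $1^+$ level $E_T$ with*

$$E(q\bar Q)+E(q'\bar Q)-E_T\ \ge\ \Big[\frac R9+\frac{11}{16}-\frac{16R}{9(R+1)}\Big]\alpha_s^2m\ \ge\ \frac7{80}\alpha_s^2m . \tag{22}$$

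*Moreover, $\sum_kE(S_k)-E_T\ge c\,\alpha_s^2m$ for every division into two or more clusters $S_k$.*

The margins do not depend on the volume, and additional light hadrons only raise a threshold. The tetraquark is therefore stable against strong dissociation.

### C. The $ud\bar Q\bar Q$ configuration

Now the only nonrelativistic particles are the two antiquarks, and $m_*=M$. Let $E_B$ be the lowest energy with one $\bar Q$, and let $E_B^\infty$ be its static counterpart. Let $E_\Lambda$ be the lowest energy of a static quark with a light cloud of quark number 2 and $I(j^P)=0(0^+)$. Put $\Delta=E_\Lambda-E_B^\infty$, which is nonnegative by charge conjugation.

Positivity of the kinetic energy and Eq. (12) give

$$E_B\ge E_B^\infty\ge g^2(\sigma-\eta). \tag{23}$$

In Eq. (17) take $\mathbf r=\mathbf 3$ and let $\Psi$ be the static baryon. Let $\varphi$ approximate the color-antisymmetric $1s$ state of $\bar Q\bar Q$. For given $\epsilon>0$ and small $s$,

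$$E_T\le(1+\eta)E_\Lambda+g^2(\sigma+\eta)-\Big(1-\frac\epsilon2\Big)\frac{\alpha_s^2M}{9}. \tag{24}$$

Eq. (17) assumed $E_\Lambda\le1$. If $E_\Lambda>1$, placing both antiquarks at the origin gives $E_T\le E_\Lambda+6/M=E_\Lambda+O(g^2)$, which again implies Eq. (24). Combining Eqs. (23) and (24) with $\eta$ small proves the next statement.

**Result 2.** *For every $\epsilon>0$ there is $s_0>0$ such that, for each $s<s_0$ and small $g$, the $ud\bar Q\bar Q$ system has an $I(J^P)=0(1^+)$ level with*

$$2E_B-E_T\ \ge\ (1-\epsilon)\frac{\alpha_s^2M}{9}-(1+\epsilon)\Delta . \tag{25}$$

The inequality itself has no further hypothesis. It gives binding against two mesons when its right side is positive. Experimentally, the spin-averaged $\Lambda_b$–$B$ splitting is about $0.31$ GeV. If $\Delta$ stays bounded in physical units while $\alpha_s^2M$ grows, Eq. (25) gives the asymptotic binding anticipated in Refs. [2,3]. We do not prove that $\Delta$ stays bounded.

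This system can also decay to a doubly heavy antibaryon and a nucleon, a channel that Eq. (25) does not address. For static antiquarks we can say more. The maximum principle gives $G(x)\le G(0)-\frac16$ for $x\ne0$. By Eqs. (9) and (11), every configuration except the coincident triplet then has energy at least $g^2(\sigma+\frac19-\eta)$.

Below this energy, the static $\bar Q\bar Q$ and $Q$ spectra coincide exactly, apart from heavy-spin multiplicity. If $E_\Lambda$ lies in this window, the antibaryon–nucleon channel is closed precisely when $\Delta$ is less than the nucleon mass.

### D. The color-octet-octet currents

The local currents used in Ref. [5] include

$$j^A_\mu=[i\bar Q\gamma_5t^aq][\bar Q\gamma_\mu t^aq'],\qquad j^B_\mu=[\bar Q\gamma_\mu t^aq][i\bar Q\gamma_5t^aq'],$$

$$j^E_\mu=[\bar Q\gamma_5q][\bar Q\gamma_\mu q']-[\bar Q\gamma_5q'][\bar Q\gamma_\mu q].$$

The Hamiltonian (3) conserves the spin of the $\bar Q\bar Q$ pair. Two $\bar Q$ fields at one point are antisymmetric in color for spin 1 and symmetric for spin 0. We use the standard Fierz identity $t^a_{jk}t^a_{mn}=\frac12\delta_{jn}\delta_{mk}-\frac16\delta_{jk}\delta_{mn}$. For every eigenstate $Y$ of definite pair spin, and at any coupling, it gives

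$$\langle\Omega|j^A_\mu-j^B_\mu|Y\rangle=i\kappa\,\langle\Omega|j^E_\mu|Y\rangle,\qquad\kappa=\begin{cases}-2/3&\text{spin }1,\\ \ \ \,1/3&\text{spin }0.\end{cases} \tag{26}$$

For each spatial component, the spectral densities therefore satisfy

$$\rho^A+\rho^B\ge\tfrac1{18}\,\rho^E . \tag{27}$$

For the flavor-antisymmetric spin-1 states above and a flavor-singlet vacuum, $j^A+j^B$ does not contribute. The pole residue of either octet-octet current is then exactly $1/9$ of the molecular one.

At leading order in $1/M$, the values $10.36$ GeV and $11.28$ GeV of Ref. [5] thus cannot both be the lowest levels of their correlators.

## IV. CONCLUSIONS

We have bounded the heavy-quark energies of lattice QCD from both sides, keeping all gluon and light-quark effects. Four nonrelativistic quarks with $M/m\ge9$ form a $1^+$ tetraquark below every strong threshold. With light valence quarks, binding against two mesons follows from a bound on one singly heavy mass splitting. The octet-octet and molecular currents do not select separate ground states.

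The results have definite limits. We have not computed $g_0$, so we make no numerical claim at the physical $b$ mass, where simulations such as Ref. [7] remain the best source. The heavy-quark action omits spin-dependent terms, and the sea has two degenerate flavors. The coupling is taken small at fixed $s$.

The ratio 9 is sufficient but is not optimal, since numerical work on the Coulomb problem suggests about 6.6 [8]. Any sharper bounds for that problem carry over to the gauge theory through Eqs. (12) and (17).

## Appendix A: Positivity

We use the positivity of the two-flavor determinant, as in Refs. [14]. Let $\hat\omega$ implement a gauge transformation $\omega$. By the Feynman–Kac formula, ${\rm Tr}(\hat\omega e^{-tH_0})$ is an integral over Brownian paths $U(\tau)$, with a positive measure, of

$$e^{-g^{-2}\int\sum_pV_p\,d\tau}\,\det(1+\mathcal M)^2,\qquad\mathcal M=\omega\,{\rm T}e^{-\int h(U)\,d\tau}.$$

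The matrix $\Gamma=\alpha_1\alpha_2\alpha_3\beta$ squares to one and anticommutes with $h$. Hence $\Gamma\mathcal M\Gamma=(\mathcal M^\dagger)^{-1}$ and $\det\mathcal M=1$. It follows that $\det(1+\mathcal M)$ is real, so the integrand is nonnegative.

Letting $t\to\infty$ shows that the character of the ground-state space is nonnegative. It is positive at $\omega=1$, so its Haar average is positive. That space therefore contains an invariant vector. The argument also applies when the positive coefficients of $E_l^2$ and $V_p$ vary with position.

Replacing $E$ by $E-\mathcal A$ turns the electric term into the Laplacian of a unitary connection. Call the resulting Hamiltonian $H_{\mathcal A}$. Each path acquires the trace of a unitary parallel transport, as in the diamagnetic inequality [15]. Thus ${\rm Tr}\,e^{-tH_{\mathcal A}}\le d\,{\rm Tr}\,e^{-tH_0}$, where $d$ is the size of the matrices $\mathcal A$. Letting $t\to\infty$ gives $H_{\mathcal A}\ge E_0$, which is Eq. (5).

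## Appendix B: The local energy bound

We use reflection positivity [16] in the ground-state form of Refs. [17]. Divide the sites into $2\times2\times2$ blocks. Let $H_b$ be the sum of the electric and magnetic terms inside block $b$. For a set $S$ of blocks, let $e(S)$ be the lowest eigenvalue of $H_0-\frac12\sum_{b\in S}H_b$.

Cut the torus between blocks into two halves, exchanged by a reflection $\theta$. We claim that, for $S$ in the left half,

$$2e(S)\ge e(S\cup\theta S)+e(\emptyset). \tag{B1}$$

By Appendix A we may use gauge-invariant states and set the links crossing both cuts to $1$. By Gauss's law, $E_l^2$ on a crossing link equals the squared gauge generator of either half at the adjacent site. We assign half of it to each side.

Take the cuts normal to direction 1, with the antiperiodic sign on the second cut. Define $\psi_{\theta x}=-i\alpha_1\psi'_x$ for $x$ on the left. In terms of $\psi'$ and the reflected links, the right one-particle Hamiltonian is minus the left one.

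The hopping across the two cuts becomes $-\psi_x^\dagger P_\mp\psi_x'+{\rm h.c.}$, where $P_\mp=(1\mp i\beta\alpha_1)/2$ are orthogonal projectors. It is thus a sum of terms $-\psi_\nu^\dagger\psi'_\nu+{\rm h.c.}$

Represent a state by a Hilbert–Schmidt operator $Z$ on the left Hilbert space. Left operators act by left multiplication, and reflected gauge-field operators act by right multiplication. With $\Pi$ the left fermion parity, set

$$\psi'_\nu Z=\Pi Z\Pi\psi_\nu .$$

These operators obey the canonical anticommutation relations, and $\psi_\mu'^\dagger\psi'_\nu Z=Z\psi_\nu\psi_\mu^\dagger$. Since $h$ is traceless, the right Hamiltonian acts as right multiplication by the unmodified left Hamiltonian.

Each crossing term has the form $-OZO^\dagger-O^\dagger ZO$. For hopping, $O=\psi_\nu^\dagger\Pi$. For plaquettes, $O=(U_l)_{ab}/g$. Up to a constant, the energy is therefore

$${\rm tr}(Z^\dagger A_SZ)+{\rm tr}(ZA_\emptyset Z^\dagger)-2\,{\rm Re}\sum_O{\rm tr}(Z^\dagger OZO^\dagger),$$

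where $A_S$ is the left Hamiltonian modified on $S$.

Put $Z_L=(ZZ^\dagger)^{1/2}$ and $Z_R=(Z^\dagger Z)^{1/2}$. The polar decomposition gives $Z=Z_L^{1/2}JZ_R^{1/2}$ with $J$ a partial isometry. The Schwarz inequality then yields

$$2\,|{\rm tr}(Z^\dagger OZO^\dagger)|\le{\rm tr}(Z_LOZ_LO^\dagger)+{\rm tr}(Z_ROZ_RO^\dagger).$$

The remaining gauge constraints are $\hat\omega Z=Z=Z\hat\omega$ at interior sites and $\hat\omega Z=Z\hat\omega$ at boundary sites. Both $Z_L$ and $Z_R$ satisfy them and have the norm of $Z$. Using them as trial states proves Eq. (B1).

Start with one block and double it by reflections until the torus is filled. This gives

$$e(\{b\})-E_0\ge\frac8{N^3}\big[e({\rm all})-E_0\big].$$

We have $e({\rm all})\ge-CN^3$, because the gauge terms remain nonnegative. We also have $E_0\le CN^3$, by a product trial state with each link within distance $g$ of the identity. Hence $K-\frac12H_b\ge-C$. Every link and plaquette lies inside a block of some shifted partition, so Eq. (7) follows.

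## Appendix C: Absence of local screening

Consider any sequence with $g\to0$, $N\to\infty$ and $\delta\to0$. For each member, let $\Psi$ be a unit vector in the spectral subspace $K\le\delta$. We show that $\langle\tilde\rho_y^a\rangle\to0$. By passing to a subsequence, we may assume that $m_\ell$ converges. Let $h_0$ be the corresponding free operator (2) on $\mathbb Z^3$.

Choose a fixed path from the base point to every site $x$, using the given path for $x=y$. Call the transporters $W_x$. For one flavor and finitely supported $f$, put $c(f)=\sum_x(W_xf_x)^\dagger\psi_x$.

The commutator of $c(f)$ with the quark Hamiltonian is $-c(h_0f)+O(v)$. Its commutator with the electric term is a finite sum of terms $g^2(O_1E_l+O_2)$ with bounded $O_{1,2}$. Eqs. (7) and (9) therefore give, in norm,

$$Kc(f)\Psi=-c(h_0f)\Psi+o(1),\qquad Kc(f)^\dagger\Psi=c(h_0f)^\dagger\Psi+o(1). \tag{C1}$$

Along a further subsequence, $\langle c(f)^\dagger c(f')\rangle\to\langle f',\gamma f\rangle$ for an operator $0\le\gamma\le1$. Take the scalar products of Eqs. (C1) with $c(f)\Psi$ and $c(f)^\dagger\Psi$, respectively. Since $K\ge0$, the operators $-h_0\gamma$ and $(1-\gamma)h_0$ are self-adjoint and nonnegative.

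Hence $\gamma$ commutes with $h_0$, vanishes where $h_0>0$, and equals $1$ where $h_0<0$. The symbol of $h_0$ is invertible at all but finitely many momenta, so $h_0$ has no kernel. Thus $\gamma$ is the free Dirac sea, which is proportional to the identity in color. Since ${\rm tr}\,t^a=0$, we get $\langle\tilde\rho^a_y\rangle\to0$.

Let $P_\delta$ project on $K\le\delta$. The sequence was arbitrary, so for some fixed $\delta>0$ and small $g$ we have $\|P_\delta\tilde\rho_y^aP_\delta\|\le\eta/2$. As $\tilde\rho^a_y$ is bounded, the Schwarz inequality gives

$$\pm\tilde\rho_y^a\le\eta+C(1-P_\delta)\le\eta+CK/\delta .$$

This is Eq. (8).

## Appendix D: The finite-difference limit

We use two standard facts on $\mathbb Z^3$ [18]. The first is $4\pi|x|G(x)\to1$ as $|x|\to\infty$. The second is the Hardy inequality $(1+|x|)^{-2}\le C(-\nabla^2)$.

The scaled potential at $r=s|x|$ is $4\pi G(x)/s$. For fixed $\delta>0$ and $s\to0$,

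$$\Big|\frac{4\pi G(x)}s-\frac1{\max(r,\delta)}\Big|\le\frac{C\delta}{(s+r)^2}+o(1)$$

uniformly in $x$, with $C$ independent of $\delta$. By Hardy's inequality, replacing the potential with $1/\max(r,\delta)$ costs at most $C\delta$ times the kinetic energy, plus $o(1)$. The same is true in the continuum. In particular, states of bounded energy have bounded kinetic energy.

The new potential is bounded and Lipschitz. Multilinear interpolation of a lattice function does not increase its kinetic energy. At bounded kinetic energy, it changes the norm and the potential energy by $O(s)$. Letting $s\to0$ and then $\delta\to0$ shows that the lower limit of the lattice infima is at least $\inf{\rm spec}\,\mathfrak h_C$.

Conversely, sampling a smooth, compactly supported trial function gives convergent energies and preserves its cubic and permutation symmetries.
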